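\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Pos}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bx}{\operatorname{Box}}

\title[Shape and size of Bruhat hypercubes]{Shape and size of Bruhat hypercubes\\[0.5em]
\normalfont{\footnotesize The largest second coefficient of an $R$-polynomial}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
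We prove that the largest absolute value of the second coefficient of an $R$-polynomial of $S_n$ equals the largest dimension of a Bruhat interval of $S_n$ that is a hypercube, and that this number is at most $\frac12 n\log_2 n$. In particular, the hypercubes of Ellenberg, Libedinsky, Plaza, Simental and Williamson are optimal for both problems. We determine the maximum up to $O(\sqrt n\log n)$ for all $n$, and exactly when $n$ is divisible by a power of two of order $\sqrt n$. In the affine symmetric group the maximum is twice as large, with the same precision. The proofs describe an interval by a family of boxes and shrink these boxes one at a time.
\end{abstract}

\maketitle

\section{Introduction}

Here are three extremal problems about Bruhat intervals in the symmetric group $S_n$. The answer to each one is an upper bound for the answer to the next.
\begin{enumerate}
\item\label{pr:d} How large, in absolute value, can the second coefficient of a Kazhdan--Lusztig $R$-polynomial be?
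\item\label{pr:dih} How long can an interval be if it has no dihedral subinterval of length three?
\item\label{pr:cube} What is the largest dimension of an interval that is a hypercube?
\end{enumerate}
We show that the three problems have the same answer, and we compute it up to an error of order $\sqrt n\log n$. We do the same for the affine symmetric group $\tS_n$, the affine Weyl group of type $\widetilde A_{n-1}$.

\subsection{Hypercubes and the \texorpdfstring{$d$}{d}-invariant}
Let $u\le v$ be elements of a Coxeter group and put $\ell=\ell(v)-\ell(u)$. The \emph{$d$-invariant} $d(u,v)$ is defined by
\[
R_{u,v}(q)=q^{\ell}-d(u,v)\,q^{\ell-1}+\cdots .
\]
It is the number that must be subtracted from the number of coatoms of $[u,v]$ to get the coefficient of $q$ in the Kazhdan--Lusztig polynomial $P_{u,v}$. Its combinatorial invariance was studied by Patimo~\cite{Pat} and proved in general by Barkley, Gaetz and Lam~\cite{BGL}. For $S_n$ it also counts the frozen variables in the cluster structure of an open Richardson variety (see~\cite{ELPSW}).

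An interval is a \emph{hypercube of dimension $k$} if it is isomorphic to the poset of subsets of a $k$-element set. Its $d$-invariant is then $k$. Let $f(n)$ be the largest $d$-invariant in $S_n$, and let $h(n)$ be the largest dimension of a hypercube in $S_n$. Define $\tilde f(n)$ and $\tilde h(n)$ in the same way for $\tS_n$. Thus $h\le f$ and $\tilde h\le\tilde f$.

Ellenberg, Libedinsky, Plaza, Simental and Williamson~\cite{ELPSW} constructed a hypercube of dimension $m2^{m-1}$ in $S_{2^m}$. The counting bound $h(n)\le\log_2 n!$ shows that this is within a factor of about two of the best possible. They left open whether their hypercubes are optimal, and they raised the possibility that $h(n)=f(n)$. For $f(n)$, the best earlier upper bound known to us is $\lfloor n^2/4\rfloor$, which bounds the number of coatoms~\cite{AR}.

\begin{mainthm}\label{thm:A}
Let $W$ be $S_n$ or $\tS_n$, and let $u\le v$ in $W$. Then some Bruhat interval of $W$ is a hypercube of dimension $d(u,v)$. Consequently $f(n)=h(n)$ and $\tilde f(n)=\tilde h(n)$.
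\end{mainthm}

The hypercube cannot always be found inside $[u,v]$. For example, $[1324,3412]$ has length three and $d$-invariant three, but it has four atoms.

\subsection{The extremal values}
Let $L\colon[1,\infty)\to\mathbb R$ be the piecewise linear interpolation of $\log_2$ at the powers of two:
\[
L(x)=k-1+\frac{x}{2^k}\qquad\text{for } 2^k\le x\le 2^{k+1}.
\]
We call $n$ \emph{round} if it is a power of two, or if it is divisible by $2^{\lceil k/2\rceil+1}$, where $k=\lfloor\log_2 n\rfloor$. Every $n$ lies within $3\sqrt n$ of a round number.

\begin{mainthm}\label{thm:B}
For all $n\ge1$,
\[
f(n)=h(n)\le \frac n2\,L(n)\le\frac n2\log_2 n .
\]
If $n$ is round, then $f(n)=\frac n2L(n)$. In general, writing $\theta$ for the fractional part of $\log_2 n$,
\[
f(n)=\frac n2\log_2 n-\frac n2\bigl(1+\theta-2^{\theta}\bigr)+O(\sqrt n\log n).
\]
\end{mainthm}

In particular $f(2^m)=h(2^m)=m2^{m-1}$, so the hypercubes of~\cite{ELPSW} are optimal for all three problems. For other round numbers we need a new construction. It gives, for instance, $f(24)=54$ and $f(48)=132$.

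The group $\tS_n$ is infinite, but the $d$-invariant is bounded on it because the number of covers of an element is bounded~\cite[Proposition 2.2]{BG}. The optimal bound is again governed by $L$.

\begin{mainthm}\label{thm:C}
For all $n\ge2$,
\[
2f(n)\le\tilde f(n)=\tilde h(n)\le nL(n).
\]
Hence $\tilde f(n)=nL(n)$ if $n$ is round, and $\tilde f(n)=nL(n)+O(\sqrt n\log n)$ in general.
\end{mainthm}

\begin{rem}
We do not obtain a closed formula for $f(n)$ that is valid for every $n$, and we do not know whether $\tilde f(n)=2f(n)$ always holds.
\end{rem}

\subsection{The shape of an interval}
Our approach resembles that of Burrull, Libedinsky and Villegas~\cite{BLV}. They describe the dominant part of an interval in type $\widetilde A$ by parallelotopes, one for each vertex of an alcove~\cite[Proposition B]{BLV}. They then move both endpoints of the interval and read from its shape whether the poset has changed.

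We also move the endpoints, for a different purpose. The classical criterion for the Bruhat order attaches a box to each position $i$ of a permutation. The sides of length zero in two consecutive boxes confine the value at $i$ to a segment of integers, which we call the \emph{range} of $i$. One can always shrink a box that contains, after translation, both of its neighbors. Doing so preserves the $d$-invariant, except when it separates two equal ranges into disjoint ones, in which case the invariant may drop by one. Read backwards, this process builds a hypercube. No theorem of~\cite{BLV} is needed for the proofs.

\begin{rem}
The game on segments that results from this process is a version of gossiping without duplicate transmissions~\cite{West}. We bound its length by a sum of logarithms of sizes, a potential function familiar from~\cite{ST}. Lemma~\ref{lem:butterfly} is the dyadic construction of~\cite{ELPSW}, rewritten in terms of this game.
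\end{rem}

\subsection{Applications}
Intervals without dihedral subintervals of length three include all intervals that are lattices. For recent work on the latter, see~\cite{GG}.

\begin{maincor}\label{cor:D}
In $S_n$, each of the following maxima equals $f(n)$. In $\tS_n$, each equals $\tilde f(n)$.
\begin{enumerate}
\item[(a)] The largest length of an interval with no dihedral subinterval of length three.
\item[(b)] The largest length of an interval that is a lattice.
\item[(c)] The largest number of coatoms of an interval $[u,v]$ with $P_{u,v}=1$.
\end{enumerate}
\end{maincor}

\subsection{Overview of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls the facts that we use about the Bruhat order and $R$-polynomials.
\item Section~\ref{sec:geom} defines boxes and ranges, and finds a box that can be shrunk (Lemma~\ref{lem:peak}).
\item Section~\ref{sec:game} introduces the game and turns each play into a hypercube (Proposition~\ref{prop:realize}).
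\item Section~\ref{sec:main} turns each interval into a play (Proposition~\ref{prop:reduce}) and proves Theorem~\ref{thm:A}.
\item Section~\ref{sec:count} estimates the best score for $S_n$ and proves Theorem~\ref{thm:B}.
\item Section~\ref{sec:app} proves Corollary~\ref{cor:D} and lists some small values.
\item Section~\ref{sec:affine} treats $\tS_n$ and proves Theorem~\ref{thm:C}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The lifting property}
Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\le$. We write $\ell(u,v)=\ell(v)-\ell(u)$ and use~\cite{BB} as our general reference. Fix $s\in S$. For $z\in W$, let $z^-$ and $z^+$ be the smaller and the larger of $z$ and $zs$. The lifting property can be stated as follows.

\begin{lem}[{\cite[Proposition 2.2.7]{BB}}]\label{lem:lift}
If $u\le v$, then $u^-\le v^-$ and $u^+\le v^+$.
\end{lem}

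\begin{lem}\label{lem:double}
Let $u\le v$. Suppose that $zs>z$ for all $z\in[u,v]$, or that $zs<z$ for all $z\in[u,v]$. Then
\[
[us,vs]=[u,v]s\cong[u,v]
\quad\text{and}\quad
[u^-,v^+]=[u,v]\sqcup[u,v]s\cong[u,v]\times\{0<1\}.
\]
\end{lem}

\begin{proof}
Assume the first alternative. By Lemma~\ref{lem:lift}, an element $z$ lies in $[u,vs]$ if and only if $z^-\in[u,v]$. Hence $[u,vs]=[u,v]\sqcup[u,v]s$.

Let $z,z'\in[u,v]$. By the same lemma, the relations $z\le z'$, $z\le z's$ and $zs\le z's$ are equivalent. The relation $zs\le z'$ is impossible, since it would put $zs$ in $[u,v]$. So $[u,vs]\cong[u,v]\times\{0<1\}$, and $[us,vs]$ is the upper copy of $[u,v]$. For the second alternative, reverse all inequalities.
\end{proof}

\subsection{The \texorpdfstring{$R$}{R}-polynomials}
We have $R_{u,v}=0$ unless $u\le v$, in which case $R_{u,v}$ is monic of degree $\ell(u,v)$. If $vs<v$, then
\[
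R_{u,v}=
\begin{cases}
R_{us,vs}&\text{if } us<u,\\
(q-1)R_{u,vs}+qR_{us,vs}&\text{if } us>u.
\end{cases}
\]
See~\cite[Section 5.1]{BB}. We have $d(u,u)=0$. Taking coefficients of $q^{\ell(u,v)-1}$ and using Lemma~\ref{lem:lift}, we get the next lemma.

\begin{lem}\label{lem:drec}
Let $u\le v$ and $s\in S$.
\begin{enumerate}
\item If $s$ is a right descent of both $u$ and $v$, or of neither, then $us\le vs$ and $d(u,v)=d(us,vs)$.
\item If $us>u$ and $vs<v$, then $u\le vs$, $us\le v$, and
\[
d(u,v)=
\begin{cases}
d(u,vs)&\text{if } us\le vs,\\
d(u,vs)+1&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lem}

A \emph{dihedral interval of length three} is an interval isomorphic to the Bruhat order of $S_3$.

\begin{prop}[{\cite[Theorem 6.3]{Bre}}]\label{prop:brenti}
If $[u,v]$ has no dihedral subinterval of length three, then $R_{u,v}=(q-1)^{\ell(u,v)}$. In particular $d(u,v)=\ell(u,v)$.
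\end{prop}

The Bruhat order of $S_3$ is not a lattice. So the proposition applies to every interval that is a lattice, and in particular to hypercubes.

\subsection{Finite and affine permutations}
For $n\ge2$, the group $\tS_n$ consists of the bijections $w\colon\Z\to\Z$ such that $w(i+n)=w(i)+n$ for all $i$ and $w(1)+\dots+w(n)=1+\dots+n$. Its simple reflection $s_i=s_{i+n}$ interchanges $i+mn$ and $i+1+mn$ for all $m\in\Z$. The subgroup generated by $s_1,\dots,s_{n-1}$ is $S_n$.

From now on $W$ is $S_n$ or $\tS_n$. The set of \emph{positions} is $\Pos=\{1,\dots,n\}$ in the first case and $\Pos=\Z$ in the second. Whenever we write $s_i$, we assume that $i,i+1\in\Pos$. We have $ws_i>w$ if and only if $w(i)<w(i+1)$. The symbol $\equiv$ means congruence modulo $n$.

For $w\in W$ and $i,c\in\Z$, put
\[
N^w_i(c)=\#\{a\in\Pos\mid a\le i,\ w(a)>c\}.
\]

\begin{thm}[{\cite[Theorems 2.1.5 and 8.3.7]{BB}}]\label{thm:crit}
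We have $u\le v$ if and only if $N^u_i(c)\le N^v_i(c)$ for all $i$ and $c$.
\end{thm}

Let $\one_{[a,b)}$ be the indicator function of $\{c\in\Z\mid a\le c<b\}$. Directly from the definition, if $w(i)<w(i+1)$, then
\begin{equation}\label{eq:step}
N^{ws_i}_i=N^w_i+\one_{[w(i),w(i+1))},
\qquad
N^{ws_i}_j=N^w_j\quad\text{for } j\not\equiv i .
\end{equation}

\subsection{The function \texorpdfstring{$L$}{L}}
The function $L$ is increasing and concave. It satisfies $L(1)=0$, $L(2x)=L(x)+1$ and $L(x)\le\log_2x$.

\begin{lem}\label{lem:L}
For $x,y\ge1$ we have $L(x)+L(y)+2\le 2L(x+y)$.
\end{lem}

\begin{proof}
By concavity, $L(x)+L(y)\le 2L\bigl(\frac{x+y}2\bigr)=2L(x+y)-2$.
\end{proof}

\section{The geometry of Bruhat intervals in type \texorpdfstring{$A$}{A}}\label{sec:geom}

Throughout this section we fix $u\le v$ in $W$.

\subsection{Boxes}
Let $\Bx_i(u,v)$ be the set of functions $N\colon\Z\to\mathbb R$ with $N^u_i\le N\le N^v_i$. By Theorem~\ref{thm:crit},
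\[
z\in[u,v]\iff N^z_i\in\Bx_i(u,v)\text{ for all } i .
\]
The side lengths of this box are the values of the function
\[
D_i=N^v_i-N^u_i\ge0 .
\]
Since $u$ and $v$ differ by a product of simple reflections, \eqref{eq:step} shows that each $D_i$ has finite support. For $W=S_n$ we have $D_0=D_n=0$. For $W=\tS_n$ we have $D_{i+n}(c+n)=D_i(c)$. We measure the size of the boxes by the nonnegative integer
\[
\|u,v\|=\sum_{i=1}^n\sum_{c\in\Z}D_i(c).
\]
Let $\chi(P)$ be $1$ if the statement $P$ is true and $0$ otherwise. For $i\in\Pos$, consecutive boxes are related by
\begin{equation}\label{eq:diff}
D_i(c)-D_{i-1}(c)=\chi\bigl(v(i)>c\bigr)-\chi\bigl(u(i)>c\bigr).
\end{equation}

\begin{rem}
Let $W=S_n$, put $\varpi_i=e_1+\dots+e_i$ and $\alpha_c=e_c-e_{c+1}$, and let $K$ be the cone spanned by the $\alpha_c$. Then $u\varpi_i-v\varpi_i=\sum_cD_i(c)\alpha_c$. So $\Bx_i(u,v)$ is the parallelotope $(u\varpi_i-K)\cap(v\varpi_i+K)$, written in root coordinates. This is the finite counterpart of the parallelotopes of~\cite{BLV}.
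\end{rem}

\subsection{Cells and ranges}
A \emph{segment} is a nonempty finite set of consecutive integers.

\begin{defn}
Let $D\colon\Z\to\Z_{\ge0}$ have finite support. Cut $\Z$ between $c$ and $c+1$ for every $c$ with $D(c)=0$. The resulting segments are the \emph{cells} of $D$. The \emph{range} $A_i=A_i(u,v)$ of a position $i$ is the cell of $\max(D_{i-1},D_i)$ that contains $u(i)$.
\end{defn}

If $D'\le D$, then each cell of $D'$ lies in a cell of $D$. We will use this repeatedly.

The name has the following explanation. If $z\in[u,v]$ and $D_{i-1}(c)=D_i(c)=0$, then $N^z$ and $N^u$ agree at $(i-1,c)$ and at $(i,c)$. So $z(i)>c$ if and only if $u(i)>c$. It follows that $z(i)\in A_i$.

For example, let $[u,v]=[1324,3412]$. The values of $D_1,D_2,D_3$ at $c=1,2,3$ are $(1,1,0)$, $(1,1,1)$ and $(0,1,1)$. The ranges are $A_1=\{1,2,3\}$, $A_2=A_3=\{1,2,3,4\}$ and $A_4=\{2,3,4\}$.

\subsection{Peaks}
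A position $i$ with $i+1\in\Pos$ is a \emph{peak} of $[u,v]$ if
\[
u(i)<v(i)\quad\text{and}\quad u(i+1)\ge v(i+1).
\]

\begin{lem}\label{lem:peak}
If $u<v$, then $[u,v]$ has a peak. Every peak $i$ has the following properties.
\begin{enumerate}
\item\label{it:max} $D_{i-1}\le D_i$, $D_{i-1}\ne D_i$ and $D_{i+1}\le D_i$.
\item\label{it:cells} $A_i$ and $A_{i+1}$ are the cells of $D_i$ containing $u(i)$ and $u(i+1)$. In particular they are equal or disjoint.
\item\label{it:type} We cannot have both $us_i<u$ and $vs_i>v$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $v(j)-u(j)$, for $1\le j\le n$, have sum zero and are not all zero. So some are positive and some are negative. For $W=\tS_n$ the sequence is periodic, and hence some positive term is followed by a nonpositive one. For $W=S_n$, Equation~\eqref{eq:diff} and $D_n=0\le D_{n-1}$ give $v(n)\le u(n)$. So the last positive term is followed by a nonpositive one. In both cases we have found a peak.

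Part~\eqref{it:max} follows from~\eqref{eq:diff}, and part~\eqref{it:cells} follows from part~\eqref{it:max}. If part~\eqref{it:type} failed, we would have
\[
u(i)>u(i+1)\ge v(i+1)>v(i)>u(i).\qedhere
\]
\end{proof}

\section{Exchanges and merges}\label{sec:game}

In this section we define a one-player game and show that each of its plays produces a hypercube.

\begin{defn}
A \emph{state} is a family of segments $X=(X_j)_{j\in\Pos}$. For $W=\tS_n$ we require $X_{j+n}=X_j+n$. The \emph{initial state} is given by $X_j=\{j\}$. If $X_i$ and $X_{i+1}$ are disjoint, two moves are allowed at $i$.
\begin{itemize}
\item An \emph{exchange} interchanges $X_i$ and $X_{i+1}$.
\item A \emph{merge} replaces both $X_i$ and $X_{i+1}$ by the smallest segment containing their union.
\end{itemize}
For $W=\tS_n$, a move at $i$ is performed simultaneously at all $i+mn$, and counts as one move. A \emph{play} is a finite sequence of moves starting at the initial state. Its \emph{score} is the number of merges.
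\end{defn}

\begin{prop}\label{prop:realize}
Suppose that a play has score $k$ and ends at the state $X$. Then $W$ has a hypercube $[x,y]$ of dimension $k$ such that $z(j)\in X_j$ for all $z\in[x,y]$ and all $j\in\Pos$.
\end{prop}

\begin{proof}
We use induction on the number of moves. For the initial state take $x=y=\mathrm{id}$.

Suppose that $[x,y]$ has the stated properties for $X$, and consider a move at $i$. The segments $X_i$ and $X_{i+1}$ are disjoint, so one of them lies entirely to the left of the other. Hence $zs_i>z$ for all $z\in[x,y]$, or $zs_i<z$ for all $z\in[x,y]$. We can therefore apply Lemma~\ref{lem:double}. After an exchange we take $[x,y]s_i$, a hypercube of the same dimension. After a merge we take $[x,y]\sqcup[x,y]s_i$, a hypercube of dimension one more. In both cases the condition on values follows from $(zs_i)(j)=z(s_i(j))$.
\end{proof}

\section{Shrinking the boxes and proof of the main theorem}\label{sec:main}

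The goal of this section is the following converse of Proposition~\ref{prop:realize}. The condition on ranges is what makes the induction work.

\begin{prop}\label{prop:reduce}
Let $u\le v$ in $W$. There is a play of score $d(u,v)$ whose final state $X$ satisfies $X_j\subset A_j(u,v)$ for all $j\in\Pos$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:reduce}}
We use induction on $\|u,v\|$. If $u=v$, then $d(u,v)=0$, and exchanges along a word for $u$ lead to the state $X_j=\{u(j)\}$.

Suppose that $u<v$. Choose a peak $i$ and put $s=s_i$. By Lemma~\ref{lem:peak}\eqref{it:type}, we are in one of the two situations of Lemma~\ref{lem:drec}. We define
\[
(u',v')=
\begin{cases}
(us,vs)&\text{if $s$ is a right descent of both $u$ and $v$, or of neither,}\\
(u,vs)&\text{if } us>u \text{ and } vs<v.
\end{cases}
\]
Then $u'\le v'$. Let $D'_j$ and $A'_j$ be the side lengths and the ranges for $[u',v']$. By~\eqref{eq:step}, we have $D'_j=D_j$ for $j\not\equiv i$.

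We claim that $D'_i\le D_i$ and $D'_i\neq D_i$. In the first situation, \eqref{eq:diff} gives $D'_i-D_{i-1}=D_{i+1}-D_i$. Hence $D'_i\le D_{i-1}$, and the claim follows from Lemma~\ref{lem:peak}\eqref{it:max}. In the second situation, \eqref{eq:step} gives $D'_i=D_i-\one_{[v(i+1),v(i))}$, and the claim is clear.

It follows that $\|u',v'\|<\|u,v\|$. By induction, there is a play of score $d(u',v')$ whose final state $X'$ satisfies $X'_j\subset A'_j$ for all $j$.

For $j\not\equiv i,i+1$ we have $A'_j=A_j$. So we only need to examine the positions $i$ and $i+1$; in the affine case their translates follow by periodicity. The three functions $D_{i-1}$, $D'_i$ and $D_{i+1}$ are bounded above by $D_i$. Therefore
\begin{equation}\label{eq:inside}
A'_j\text{ lies in the cell of } D_i\text{ containing } u'(j),\qquad\text{for } j=i,\ i+1 .
\end{equation}
There are three cases.

\medskip
\noindent\textbf{Case A.} $(u',v')=(us,vs)$. Here $d(u,v)=d(u',v')$. By~\eqref{eq:inside} and Lemma~\ref{lem:peak}\eqref{it:cells},
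\[
X'_i\subset A_{i+1}\quad\text{and}\quad X'_{i+1}\subset A_i .
\]
If $A_i=A_{i+1}$, we take $X=X'$. Otherwise $A_i$ and $A_{i+1}$ are disjoint. Then so are $X'_i$ and $X'_{i+1}$, and we obtain $X$ by an exchange at $i$.

\medskip
\noindent\textbf{Case B.} $(u',v')=(u,vs)$ and $us\le vs$. Again $d(u,v)=d(u',v')$. By~\eqref{eq:inside}, we have $X'_i\subset A_i$ and $X'_{i+1}\subset A_{i+1}$. We take $X=X'$.

\medskip
\noindent\textbf{Case C.} $(u',v')=(u,vs)$ and $us\not\le vs$. Here $d(u,v)=d(u',v')+1$, and we will obtain $X$ by a merge at $i$.

We first check that the merge is allowed. By~\eqref{eq:step},
\[
N^{v'}_i-N^{us}_i=D'_i-\one_{[u(i),u(i+1))},
\qquad
N^{v'}_j-N^{us}_j=D'_j\ge0\quad\text{for } j\not\equiv i .
\]
Since $us\not\le v'$, Theorem~\ref{thm:crit} gives an integer $c$ with
\[
u(i)\le c<u(i+1)\quad\text{and}\quad D'_i(c)=0 .
\]
Applying~\eqref{eq:diff} to $[u,v']$ at the positions $i$ and $i+1$, we find
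\[
D'_{i-1}(c)=-\chi\bigl(v'(i)>c\bigr)\le0,
\qquad
D'_{i+1}(c)=\chi\bigl(v'(i+1)>c\bigr)-1\le0 .
\]
Side lengths are nonnegative, so $D'_{i-1}$, $D'_i$ and $D'_{i+1}$ all vanish at $c$. Hence every element of $A'_i$ is at most $c$, and every element of $A'_{i+1}$ is larger than $c$. In particular $X'_i$ and $X'_{i+1}$ are disjoint.

It remains to check that the merged segment fits in the ranges. By Lemma~\ref{lem:drec} we have $us\le v$. So $D_i\ge\one_{[u(i),u(i+1))}$, by~\eqref{eq:step} and Theorem~\ref{thm:crit}. Thus $u(i)$ and $u(i+1)$ lie in the same cell of $D_i$, that is, $A_i=A_{i+1}$. By~\eqref{eq:inside}, this segment contains $X'_i$ and $X'_{i+1}$. It therefore contains the segment created by the merge.\qed

\subsection{Proof of Theorem~\ref{thm:A}}
Let $u\le v$. Proposition~\ref{prop:reduce} gives a play of score $d(u,v)$, and Proposition~\ref{prop:realize} gives a hypercube of that dimension. Conversely, a hypercube of dimension $k$ has $d$-invariant $k$ by Proposition~\ref{prop:brenti}. So the $d$-invariants of intervals of $W$, the scores of plays, and the dimensions of hypercubes of $W$ form the same set of integers.\qed

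\section{Counting merges}\label{sec:count}

By the previous section, $f(n)$ is the best score of a play for $S_n$. We now estimate this score.

\subsection{The upper bound}
Call a merge \emph{short} if the segment that it creates has at most $n$ elements, and \emph{long} otherwise. For $W=S_n$ every merge is short. Put $L_n(x)=L(\min(x,n))$.

\begin{prop}\label{prop:short}
A play for $S_n$ or $\tS_n$ has at most $\frac n2L(n)$ short merges.
\end{prop}

\begin{proof}
Consider the quantity $\sum_{j=1}^nL_n(|X_j|)$. It is zero at the initial state and never exceeds $nL(n)$. An exchange preserves it, and a merge does not decrease it. A short merge replaces two sizes $x$ and $y$ by two copies of a size between $x+y$ and $n$. By Lemma~\ref{lem:L}, it increases the quantity by at least $2$.
\end{proof}

\subsection{Optimal plays}
In this subsection $W=S_n$. We prove that the upper bound is attained for round $n$.

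\begin{prop}\label{prop:round}
If $n$ is round, there is a play of score $\frac n2L(n)$.
\end{prop}

A \emph{stretch} of a state is the list of its entries at some consecutive positions. If any two entries of a stretch are equal or disjoint, then exchanges can put these entries in any order.

\begin{lem}\label{lem:butterfly}
Suppose that a stretch consists of $2^b$ pairwise disjoint segments, each occurring $\mu$ times. By moves inside the stretch one can make $\mu b2^{b-1}$ merges, and end with every entry equal to the smallest segment containing the original ones.
\end{lem}

\begin{proof}
There is nothing to do if $b=0$. For $b\ge1$, move the copies of the $2^{b-1}$ leftmost segments to the first half of the stretch. Apply induction to each half. We obtain $\mu2^{b-1}$ copies of each of two disjoint segments. Interleave them and merge them in pairs. The total number of merges is
\[
2\mu(b-1)2^{b-2}+\mu2^{b-1}=\mu b2^{b-1}.\qedhere
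\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
If $n$ is a power of two, apply Lemma~\ref{lem:butterfly} with $\mu=1$ to the initial state.

Otherwise write $n=2^k+r$ with $0<r<2^k$, and put $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$. Since $2^{b+1}$ divides $n$, the numbers
\[
M=\frac n{2^{a+1}},\qquad G=\frac n{2^{b+1}},\qquad
\rho=\frac r{2^a},\qquad \gamma=\frac r{2^b}
\]
are integers. They satisfy $\rho\le M$ and $G\rho=M\gamma$. Hence there is a $G\times M$ matrix $(\epsilon_{gj})$ of zeros and ones with all row sums $\rho$ and all column sums $\gamma$. For instance, put the ones of row $g$ in the columns congruent to $(g-1)\rho+1,\dots,g\rho$ modulo $M$.

Cut $\{1,\dots,n\}$ into consecutive segments $B_1,B'_1,\dots,B_M,B'_M$ of size $2^a$. The play has three steps.

\medskip
\noindent\textbf{Step 1.} Apply Lemma~\ref{lem:butterfly} with $\mu=1$ to the $2^a$ singletons in each of these segments. This makes $na/2$ merges. Each $B_j$ and each $B'_j$ now occurs $2^a$ times in the state.

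\medskip
\noindent\textbf{Step 2.} Rearrange the state into $G$ stretches. For each $j$, the $g$-th stretch receives $2-\epsilon_{gj}$ copies of $B_j$ and the same number of copies of $B'_j$. This uses every entry exactly once, because
\[
\sum_{g=1}^G(2-\epsilon_{gj})=2G-\gamma=\frac{n-r}{2^b}=2^a .
\]
Whenever $\epsilon_{gj}=1$, place $B_j$ next to $B'_j$ in the $g$-th stretch and merge them. This makes $G\rho=nr/2^{k+1}$ merges.

\medskip
\noindent\textbf{Step 3.} Each stretch now consists of pairwise disjoint segments, each occurring twice. Their number is
\[
\rho+2(M-\rho)=\frac{n-r}{2^a}=2^b .
\]
Apply Lemma~\ref{lem:butterfly} with $\mu=2$ to each stretch. This makes $Gb2^b=nb/2$ merges.

\medskip
The score is $\frac n2\bigl(a+b+r/2^k\bigr)=\frac n2L(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The upper bound is Proposition~\ref{prop:short}, and equality for round $n$ is Proposition~\ref{prop:round}.

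For general $n\ge4$, put $k=\lfloor\log_2n\rfloor$, and let $n'$ be the largest multiple of $2^{\lceil k/2\rceil+1}$ not exceeding $n$. Then $n'\ge2^k$, so $n'$ is round. Moreover $n-n'<3\sqrt n$. On $[2^k,2^{k+1}]$, the derivative of $\frac x2L(x)$ is at most $(k+3)/2$. Since $S_{n'}$ is a standard parabolic subgroup of $S_n$, we obtain
\[
f(n)\ge f(n')=\frac{n'}2L(n')\ge\frac n2L(n)-\frac32(k+3)\sqrt n .
\]
Finally, $L(n)=k-1+2^\theta=\log_2n-(1+\theta-2^\theta)$.\qed

\section{Some applications}\label{sec:app}

\subsection{Lattices and trivial Kazhdan--Lusztig polynomials}
Let $c(u,v)$ be the number of coatoms of $[u,v]$. The following identity is well known. We include the short proof.

\begin{lem}\label{lem:q}
For $u<v$, the coefficient of $q$ in $P_{u,v}$ is $c(u,v)-d(u,v)$.
\end{lem}

\begin{proof}
Put $\ell=\ell(u,v)$. By definition~\cite[Theorem 5.1.4]{BB},
\begin{equation}\label{eq:KL}
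q^{\ell}P_{u,v}(q^{-1})=\sum_{u\le z\le v}R_{u,z}(q)P_{z,v}(q),
\end{equation}
where $P_{v,v}=1$ and $\deg P_{z,v}<\ell(z,v)/2$ for $z<v$. Compare the coefficients of $q^{\ell-1}$. On the right, $z=v$ contributes $-d(u,v)$, and each coatom contributes $1$. All other terms have degree less than $\ell-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
In (a) and (b) the length equals the $d$-invariant, by Proposition~\ref{prop:brenti}. In (c) the number of coatoms equals the $d$-invariant, by Lemma~\ref{lem:q}. So each maximum is at most the largest $d$-invariant.

By Theorem~\ref{thm:A}, the largest $d$-invariant is the dimension $k$ of a hypercube $[u,v]$. This interval is a lattice of length $k$ with $k$ coatoms. On it, \eqref{eq:KL} is solved by taking all $P_{z,v}=1$, because $\sum_j\binom mj(q-1)^j=q^m$. Hence $P_{u,v}=1$, and all three maxima are attained.
\end{proof}

\subsection{Small values}
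We have
\[
f(a+b)\ge f(a)+f(b)+\min(a,b).
\]
To see this, play separately on the first $a$ and the last $b$ positions. Then interleave the two lists of segments and merge $\min(a,b)$ pairs. Together with Theorem~\ref{thm:B}, this gives
\[
f(2),\dots,f(8)=1,\ 2,\ 4,\ 5,\ 7,\ 9,\ 12 .
\]

Splitting in two is not always optimal. For $n=10$, put $A=\{1,\dots,4\}$, $B=\{5,6\}$ and $C=\{7,\dots,10\}$. By Lemma~\ref{lem:butterfly}, nine merges lead to a state with four copies of $A$, two of $B$ and four of $C$. Arrange them in three stretches as
\[
ABCC\quad AABC\quad AC .
\]
In the first stretch, merge $A$ with $B$, and then merge each of the two results with a copy of $C$. The second stretch gives three merges in the same way, and the third gives one. The score is $16$. Since $5L(10)=16.25$, we conclude that $f(10)=16$.

\section{The picture in affine type \texorpdfstring{$A$}{A}}\label{sec:affine}

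In this section $W=\tS_n$. Segments can now grow without bound, so Proposition~\ref{prop:short} does not count all merges. We count the long ones by running the same argument backwards in time, with positions in place of values.

\subsection{Long merges}

\begin{prop}\label{prop:long}
A play for $\tS_n$ has at most $\frac n2L(n)$ long merges.
\end{prop}

Fix a play with states $X^0,X^1,\dots,X^T$. For $t\le t'$ and $j\in\Z$, we define a finite set $E_{t,t'}(j)\subset\Z$ of \emph{descendants} of $j$. We start with $E_{t,t}(j)=\{j\}$. When we pass an exchange at $i$, we replace the current set $E$ by $s_i(E)$. When we pass a merge at $i$, we replace it by $E\cup s_i(E)$. It follows from the definition that
\begin{equation}\label{eq:desc}
E_{t,t'}(j+n)=E_{t,t'}(j)+n,
\qquad
X^t_j\subset X^{t'}_a\quad\text{for all } a\in E_{t,t'}(j).
\end{equation}

\begin{lem}\label{lem:order}
Suppose that $j<j'$ and $X^t_j\cap X^t_{j'}\ne\emptyset$. Then for all $t'\ge t$, every element of $E_{t,t'}(j)$ is smaller than every element of $E_{t,t'}(j')$.
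\end{lem}

\begin{proof}
We use induction on $t'$. Let $a\in E_{t,t'}(j)$ and $a'\in E_{t,t'}(j')$, so that $a<a'$. By~\eqref{eq:desc}, the segments $X^{t'}_a$ and $X^{t'}_{a'}$ meet. If the next move is at $i$, then $s_i$ does not interchange $a$ and $a'$, since moves involve disjoint segments. The orbits of $s_i$ on $\Z$ are single integers or pairs of consecutive integers. So the whole orbit of $a$ lies to the left of the orbit of $a'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Put $\omega_t(j)=|E_{t,T}(j)|$, which is periodic in $j$, and
\[
\Psi_t=\sum_{j=1}^nL_n\bigl(\omega_t(j)\bigr).
\]
Then $\Psi_T=0$ and $\Psi_0\le nL(n)$. If the move from $X^{t-1}$ to $X^t$ is an exchange, then $\Psi_{t-1}=\Psi_t$.

Suppose that this move is a merge at $i$, and let $Y=X^t_i=X^t_{i+1}$. Then $\omega_{t-1}(j)=\omega_t(j)$ for $j\not\equiv i,i+1$. Also, $E_{t-1,T}(i)$ and $E_{t-1,T}(i+1)$ are both equal to
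\[
E=E_{t,T}(i)\cup E_{t,T}(i+1).
\]
In particular $\Psi_{t-1}\ge\Psi_t$. The union is disjoint by Lemma~\ref{lem:order}, so $|E|=\omega_t(i)+\omega_t(i+1)$.

Now suppose that the merge is long. Then $Y$ meets $Y+n=X^t_{i+n}=X^t_{i+n+1}$. Since $i+1<i+n$, Lemma~\ref{lem:order} shows that every element of $E$ is smaller than every element of $E+n$. Hence $|E|\le n$, and Lemma~\ref{lem:L} gives $\Psi_{t-1}\ge\Psi_t+2$. The proposition follows.
\end{proof}

\subsection{Two hypercubes at once}
For the lower bound we use the double coset of a regular translation.

\begin{lem}\label{lem:product}
Some Bruhat interval of $\tS_n$ is isomorphic to the product poset $S_n\times S_n$.
\end{lem}

\begin{proof}
Choose distinct integers $\lambda_1,\dots,\lambda_n$ with sum zero. Define $\tau\in\tS_n$ by $\tau(i)=i+n\lambda_i$ for $1\le i\le n$. For $a,b\in S_n$ we have $a\tau b(i)=ab(i)+n\lambda_{b(i)}$, and these values determine $b$ and then $a$. So the double coset $C=S_n\tau S_n$ has $(n!)^2$ elements.

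Let $x$ be the element of minimal length in $C$. Every element of $C$ can be written as $axb$ with $a,b\in S_n$ and $\ell(axb)=\ell(a)+\ell(x)+\ell(b)$ \cite[Chapter IV, \S1, Exercise 3]{Bou}. By counting, the pair $(a,b)$ is unique and every pair occurs. The subword property~\cite[Theorem 2.2.2]{BB} then shows that $(a,b)\mapsto axb$ preserves the order.

Conversely, suppose that $x\le z\le axb$. By the subword property, $z=a'x'b'$ with $a'\le a$, $x'\le x$ and $b'\le b$. None of $s_1,\dots,s_{n-1}$ is a left or right descent of $x$. By Lemma~\ref{lem:lift} and its left-handed version, the set of elements $\ge x$ is therefore stable under left and right multiplication by $S_n$. So $x'\ge x$, and hence $x'=x$. This proves that $(a,b)\mapsto axb$ is an isomorphism from $S_n\times S_n$ onto $[x,w_0xw_0]$, where $w_0$ is the longest element of $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
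By Propositions~\ref{prop:short} and~\ref{prop:long}, every play for $\tS_n$ has score at most $nL(n)$. So $\tilde f(n)\le nL(n)$ by Proposition~\ref{prop:reduce}. By Lemma~\ref{lem:product}, the product of two hypercubes of $S_n$ occurs as an interval of $\tS_n$. So $\tilde h(n)\ge2h(n)$. The remaining assertions follow from Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} R.~M. Adin and Y.~Roichman, \emph{On degrees in the Hasse diagram of the strong Bruhat order}, S\'em. Lothar. Combin. \textbf{53} (2006), Art. B53g.

\bibitem{BG} G.~T. Barkley and C.~Gaetz, \emph{Bounded Bruhat intervals and affine Coxeter groups}, arXiv:2606.16894 (2026).

\bibitem{BGL} G.~T. Barkley, C.~Gaetz and T.~Lam, \emph{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:2601.07793 (2026).

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

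\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{Bre} F.~Brenti, \emph{A combinatorial formula for Kazhdan--Lusztig polynomials}, Invent. Math. \textbf{118} (1994), 371--394.

\bibitem{BLV} G.~Burrull, N.~Libedinsky and R.~Villegas, \emph{Shape and class of Bruhat intervals}, arXiv:2507.14033 (2025).

\bibitem{ELPSW} J.~Ellenberg, N.~Libedinsky, D.~Plaza, J.~Simental and G.~Williamson, \emph{Bruhat intervals that are large hypercubes}, arXiv:2601.01235 (2026).

\bibitem{GG} Y.~Gao and T.~Gui, \emph{Lattice Bruhat intervals are polytopal}, arXiv:2610.17798 (2026).

\bibitem{Pat} L.~Patimo, \emph{A combinatorial formula for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, Int. Math. Res. Not. IMRN (2021), no.~5, 3203--3223.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan, \emph{Self-adjusting binary search trees}, J. ACM \textbf{32} (1985), 652--686.

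\bibitem{West} D.~B. West, \emph{Gossiping without duplicate transmissions}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 418--419.

\end{thebibliography}

\end{document}
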